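# Quadratic discriminant rules are almost complete in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**—Regularized discriminant analysis treats classification as a problem of covariance estimation: estimates of the class parameters are inserted into the Gaussian quadratic rule. In high dimensions the Bayes rule need not have this form, so it is unclear what the restriction costs. We show that it costs almost nothing. For two Gaussian classes with arbitrary unknown means and positive definite covariance matrices, any classifier can be converted into a plug-in quadratic rule whose error is larger by at most $\varepsilon$. The conversion uses a number of extra samples that is polynomial in $1/\varepsilon$ and independent of the dimension and the parameters. For more classes, the same holds with pairwise quadratic discriminants. Quadratic rules therefore nearly attain the Bayes and minimax errors of every Gaussian model. We also justify tuning by mean squared error (MSE). For every prior with bounded spectra, the MSE optimal estimates give a nearly Bayes optimal classifier at most sample sizes $n$ when the dimension is $o(n)$.

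## I. Introduction

When the dimension $p$ is large relative to the number $n$ of samples per class, quadratic discriminant analysis (QDA) has to be regularized. Friedman [1] shrinks each sample covariance matrix (SCM) toward the pooled SCM and a scaled identity matrix. Raninen and Ollila [2] choose the two shrinkage weights by minimizing an estimate of the MSE, and report classification accuracy comparable to that of cross-validation. These methods, and the many others of their kind, rest on two premises. The first is that some plug-in rule is about as good as any classifier. The second is that the MSE is a sound criterion for finding it.

Neither premise is evident. With unknown parameters, the Bayes rule compares predictive densities [3], which are mixtures of Gaussian densities. In high dimensions these mixtures can be far from Gaussian, and their ratio can be an extremely complicated function. In distribution-free linear regression, predictors outside the model can be much better than all those inside it [4].

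Existing optimality results concern particular models. Enis and Geisser [5] study the best linear rule under predictive distributions. Limiting errors of particular regularized rules are computed in [6], [7]. For sparse parameters, a quadratic rule attains the minimax rate up to logarithms [8], and in a rare and weak model quadratic rules attain the classification boundary [9]. The closest general result that we know is that of Chen, Koehler, Moitra and Yau [10]. They convert an arbitrary classifier into a halfspace under Massart noise, with a sample size governed by the dimension or by a margin.

We prove the first premise for Gaussian classes, with no structural assumption and with a sample cost free of the dimension. The comparison holds at every parameter value, including those where no method approaches the oracle error. We then prove a quantitative form of the second premise. To our knowledge, both results are new.

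The main tool is an average over a sphere in the span of a few samples. It makes a bounded function smooth in the geometry of the *unknown* covariance matrix. Derivatives of smoothed black-box functions have been used under a *known* Gaussian law in [11], [12]. We also use Gaussian interpolation, boosting with exponential loss [13], and an amplification by dependent trials in the spirit of [14], [15].

Section II sets up the problem. Section III gives the reduction to quadratic rules, and Section IV treats tuning by MSE. Section V discusses the scope of the results and Section VI concludes. The longer proofs are in the appendices.

*Notation:* The letters $c,C$ denote positive absolute constants that may change from line to line. We write $Pf=\int f\,dP$. A *quadratic* is a polynomial of degree at most two. For $A\succ0$, a vector $w$ and a symmetric matrix $H$, let $|w|_A^2=w^\top Aw$ and $\|H\|_A^2=\operatorname{tr}(AHAH)$. For a pair $v=(w,H)$, let $\|v\|_A^2=|w|_A^2+\|H\|_A^2$. Unmarked norms of tensors are Frobenius norms. All functions are Borel, and procedures may be randomized.

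## II. Background and motivation

Class $k\in\{1,\dots,K\}$ has known probability $\pi_k>0$ and law $P_k=\mathcal N(\mu_k,\Sigma_k)$, with density $p_k$. The parameter $\theta=(\mu_k,\Sigma_k)_{k\le K}$ is unknown, and $\Sigma_k\succ0$. The error of a classifier $\phi:\mathbb R^p\to\{1,\dots,K\}$ is
$$\operatorname{err}_\theta(\phi)=\sum_k\pi_kP_k(\phi\ne k).$$
The *plug-in rule* is
$$x\mapsto\arg\min_k\ (x-\hat\mu_k)^\top\hat\Sigma_k^{-1}(x-\hat\mu_k)+\log|\hat\Sigma_k|-2\log\hat\pi_k. \tag{1}$$

We also use Friedman's max-wins rule [16]. Given quadratics $f_{jk}$, $j<k$, say that $k$ *beats* $j$ at $x$ if $f_{jk}(x)>0$, and that $j$ beats $k$ otherwise. The rule selects the class with the most wins, with ties going to the smallest index. We call this a *quadratic rule*.

Every rule (1) is a quadratic rule. For $K=2$ the converse also holds. Indeed, $f_{12}(x)=x^\top Ax+b^\top x+b_0$ is obtained from $\hat\Sigma_1^{-1}=\lambda I$, $\hat\Sigma_2^{-1}=\lambda I-2A$, $\hat\mu_1=0$ and $\hat\mu_2=\hat\Sigma_2b$, with $\lambda$ large and suitable $\hat\pi_k$.

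Suppose now that a classifier $\phi$ has been obtained by any means. We want a quadratic rule that is as good. Fitting one to the labels of $\phi$ does not solve the problem: there are of order $p^2$ coefficients, and new inputs cannot be simulated because $\theta$ is unknown.

Some new data are necessary. Take $p=1$, $K=2$, equal class probabilities and tiny variances. Let $\mu_1$ be an odd integer and $\mu_2$ an even integer in $[1,2J]$. The parity of the nearest integer classifies almost perfectly. A fixed quadratic changes sign at most twice, so its average error over these parameters is at least $1/2-C/J$.

## III. Reduction to quadratic rules

**Theorem 1.** *Let $K\ge2$, $\varepsilon,\delta\in(0,1/2]$ and $m\ge(K/\varepsilon)^C\log(1/\delta)$. For every $p$ and every classifier $\phi$, there is a procedure that takes $m$ samples from each class and returns a quadratic rule $\hat h$ such that, for every $\theta$,*
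$$\Pr\nolimits_\theta\{\operatorname{err}_\theta(\hat h)\le\operatorname{err}_\theta(\phi)+\varepsilon\}\ge1-\delta.$$
*If the $\Sigma_k$ are known to be equal, the functions $f_{jk}$ can be taken affine.*

The proof is completed in Subsection III-C. For $K=2$, the output is a plug-in rule (1).

Fix any set of parameters and a benchmark $b(\theta)\in[0,1]$, such as zero or the oracle error. Let $R_n$ be the minimax value of $\mathbb E_\theta\operatorname{err}_\theta-b(\theta)$ with $n$ samples per class. Let $R_n^{\rm quad}$ be the same value over procedures that return quadratic rules. One may instead use Bayes values under any prior.

**Corollary 1.** *Let $m=\lceil(K/\varepsilon)^C\rceil$. For every procedure using $n$ samples per class, there is one using $n+m$ samples per class that returns a quadratic rule and has expected error larger by at most $\varepsilon$ at every $\theta$. Consequently,*
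$$R_{n+m}\le R^{\rm quad}_{n+m}\le R_n+\varepsilon,\qquad \frac1n\sum_{l=n}^{2n-1}\big(R_l^{\rm quad}-R_l\big)\le CKn^{-c}.$$

*Proof.* Condition on the first $n$ samples and on any randomization, and apply Theorem 1 with accuracy and failure probability $\varepsilon/2$. For the last bound, take $\varepsilon=Kn^{-c}$ with $c$ so small that $m\le\lceil\sqrt n\rceil$. The bound is trivial if $\varepsilon>1/2$. Otherwise $R_l^{\rm quad}-R_l\le\varepsilon+R_{l-m}-R_l$. Since $R_l\in[-1,1]$ is nonincreasing, the terms $R_{l-m}-R_l$ sum to at most $2m$. ∎

### A. Spherical averaging

The mechanism is easiest to see in regression, where it gives an exact result.

**Proposition 1.** *Let $x\sim\mathcal N(0,\Sigma)$, and let $y$ have finite variance and $\mathbb E[y\mid x]=w_*^\top x$. Let $f(x)$ be any predictor with finite variance. Let $X=(x_1,x_2,x_3)$ consist of three new unlabeled samples, and put*
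$$\hat w=\sum_{i=1}^3\nabla_{x_i}\mathbb E_a[a_if(Xa)],$$
*where $a$ is uniform on $S^2$ and the derivatives are weak derivatives. Then $\mathbb E(y-\hat w^\top x)^2\le\mathbb E(y-f(x))^2$.*

*Proof.* By a linear change of variables, assume $\Sigma=I$. First let $f$ be a polynomial, so that $\hat w=\mathbb E_a\nabla f(Xa)$. Write its Hermite expansion as $f=\sum_qf_q$, with $f_1(x)=w_1^\top x$. The field $\nabla f_q$ has Hermite degree $q-1$ and squared norm $q\|f_q\|_2^2$. For independent $a,a'$, the product $a^\top a'$ is uniform on $[-1,1]$. Hence, by (F1) of Appendix A, $\mathbb E\hat w=w_1$ and
$$\mathbb E|\hat w-w_1|^2=\sum_{q\ge2}q\|f_q\|_2^2\,\mathbb E(a^\top a')^{q-1}=\sum_{q\ge3,\ q\text{ odd}}\|f_q\|_2^2 .$$
The map $f\mapsto\hat w$ is thus an $L^2$ contraction, and these identities extend to all $f$. The two risks exceed the risk of $w_1^\top x$ by the last sum and by $\sum_{q\ne1}\|f_q\|_2^2$, respectively. ∎

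For classification we need unknown means and three derivatives. Let $b$ be uniform on $S^6\subset\mathbb R^7$, and define the unit vector $a=(7^{-1/2},(6/7)^{1/2}b)$. For $u:\mathbb R^p\to[-1,1]$ and $W=(w_0,\dots,w_7)\in\mathbb R^{p\times8}$, put
$$G(W)=\mathbb E_a\,u(Wa). \tag{2}$$

**Lemma 1.** *Let $W=\sqrt7\,\mu e_0^\top+\Sigma^{1/2}Z$, where $Z$ is a standard Gaussian matrix and $e_0=(1,0,\dots,0)^\top$. Then $\mathbb EG(W)=\mathcal N(\mu,\Sigma)u$. Moreover, $G$ has weak derivatives up to order three, and*
$$\mathbb E\|D_Z^jG(W)\|^2\le C\,\mathcal N(\mu,\Sigma)u^2,\qquad j\le3 .$$

*Proof.* For every $a$, $Wa=\mu+\Sigma^{1/2}Za$ has law $\mathcal N(\mu,\Sigma)$. Expand $u(\mu+\Sigma^{1/2}\,\cdot)=\sum_qu_q$. By (F1), the degree $q$ component of $G$ has squared norm $\|u_q\|_2^2\,\mathbb E\rho^q$, where $\rho=a^\top a'=(1+6\,b^\top b')/7$. The density of $b^\top b'$ is proportional to $(1-t^2)^2$, and $|\rho|\le1-\frac67(1-|b^\top b'|)$. Therefore
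$$\mathbb E|\rho|^q\le C\int_0^1e^{-6qs/7}s^2\,ds\le Cq^{-3}.$$
The derivative formula in (F1) completes the proof. ∎

The weak derivatives $G_i=\nabla_{w_i}G$ and $G_{ii'}=\nabla_{w_i}\nabla_{w_{i'}}^\top G$ are determined by $u$ alone, so a procedure may use them. We take the versions given by pointwise limits of mollifications, and zero where no limit exists. These versions are jointly measurable in any data on which $u$ depends. Each $G_{ii'}$ is symmetric, since it equals $\mathbb E_a\,a_ia_{i'}\nabla^2u(Wa)$ for smooth $u$.

### B. From a test to a quadratic

Let $P,Q$ be nondegenerate Gaussian laws, and let $x\sim P$ and $y\sim Q$ be independent. For a quadratic $r$, put
$$S(r)^2=\mathbb E(r(y)-r(x))^2=\operatorname{Var}_Pr+\operatorname{Var}_Qr+(Qr-Pr)^2 .$$
Call $r$ *$\kappa$-separating* if $|Qr-Pr|>\kappa S(r)$.

**Theorem 2.** *For every $u:\mathbb R^p\to[-1,1]$, there is a procedure that uses at most $C$ samples from each of $P,Q$ and returns a quadratic $r$ with the following property. If $|Qu-Pu|\ge\gamma$, where $0<\gamma\le1$, then $r$ is $c\gamma$-separating with probability at least $c\gamma^3$. If the covariance matrices are known to be equal, $r$ can be taken affine.*

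*Proof.* See Appendix B. ∎

### C. From separation to classification

Fix two classes $j<k$, and define
$$\Phi(f)=\pi_jP_je^{f}+\pi_kP_ke^{-f},\qquad \Psi(f)=\pi_jP_j(fe^f)-\pi_kP_k(fe^{-f}).$$
The exponential loss $\Phi$ is useful here because a Gaussian law tilted by a quadratic is again Gaussian. For $\gamma\in(0,1/2]$, let $\beta=c_0\gamma^4$, where $c_0$ is a small absolute constant. Call a quadratic $f$ *admissible* if $\Phi(f)\le1$ and $\Psi(f)\le1/\beta$. The zero function is admissible.

**Lemma 2.** *There is an update that takes $f$, a function $|u|\le1$ and at most $C$ new samples from each of the two classes, and returns a quadratic $f^+$. If $f$ is admissible and*
$$\pi_jP_j(ue^f)-\pi_kP_k(ue^{-f})\ge\gamma, \tag{3}$$
*then, with probability at least $\exp(-C\gamma^{-8})$, $f^+$ is admissible and $\Phi(f^+)\le\Phi(f)-\beta$.*

*Proof.* See Appendix C. ∎

This success probability is tiny. The next lemma amplifies it at a cost polynomial in its logarithm.

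**Lemma 3.** *Let $\xi$ be a Gaussian vector with unknown mean and covariance, and let $L\ge1$. From $CL^3$ independent copies of $\xi$ one can form $J=\lceil e^L\rceil$ vectors with the following property. For every set $A$ with $\Pr(\xi\in A)\ge e^{-L}$, at least one of them lies in $A$ with probability at least $1/4$.*

*Proof.* Let $N=\lceil200L^3\rceil$. Hoeffding's inequality and a union bound give $b_1,\dots,b_J\in\{\pm N^{-1/2}\}^N$ whose pairwise inner products are at most $1/(4L)$ in absolute value. Let $\bar\xi$ be the mean of $N$ copies. Let $z_1,\dots,z_N$ be differences of further disjoint pairs of copies, divided by $\sqrt2$. Put
$$\xi^{(l)}=\bar\xi+(1-1/N)^{1/2}\sum_ib_{li}z_i .$$
Each $\xi^{(l)}$ has the law of $\xi$. Any two have cross-covariance $\rho\operatorname{Cov}(\xi)$ for a scalar $|\rho|\le1/(2L)$.

Let $\alpha=\Pr(\xi\in A)$. By (F3), two of these vectors both lie in $A$ with probability at most $\alpha^{2-1/L}\le e\alpha^2$. The number $Y$ of vectors in $A$ therefore satisfies $\mathbb EY\ge1$ and $\mathbb EY^2\le(1+e)(\mathbb EY)^2$. Hence $\Pr(Y>0)\ge1/(1+e)>1/4$. ∎

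*Proof of Theorem 1.* Put $\gamma=\varepsilon/K^2$. Call a rule $h$ *good* if $\operatorname{err}_\theta(h)\le\operatorname{err}_\theta(\phi)+\varepsilon/2$.

*Step 1: a rule that is not good satisfies (3) for some pair.* Let $h$ be the quadratic rule given by $(f_{jk})$. At each $x$ there is a chain of at most two steps from $\phi(x)$ to $h(x)$ in which each class is beaten by the next. Otherwise $\phi(x)$ would beat $h(x)$ and every class that $h(x)$ beats, and so would have more wins. This is Landau's observation on tournaments [17].

Take the lexicographically first shortest such chain. Set $u_{jk}(x)=1$ if it contains $j\to k$, set $u_{jk}(x)=-1$ if it contains $k\to j$, and set $u_{jk}(x)=0$ otherwise. These functions do not involve $\theta$, and $u_{jk}f_{jk}\ge0$. Telescoping along the chain gives
$$
\begin{aligned}
\operatorname{err}_\theta(h)-\operatorname{err}_\theta(\phi)
&=\sum_{j<k}\int u_{jk}(\pi_jp_j-\pi_kp_k)\,dx\\
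&\le\sum_{j<k}\Big[\pi_jP_j(u_{jk}e^{f_{jk}})-\pi_kP_k(u_{jk}e^{-f_{jk}})\Big].
\end{aligned}
$$
If $h$ is not good, some term exceeds $\gamma$.

*Step 2: a list that contains a good rule with small probability.* Start with all $f_{jk}=0$. For $T=\lceil K/\beta\rceil$ rounds, choose a pair uniformly at random and apply Lemma 2 with its current $u_{jk}$. Record all $T+1$ rules.

Suppose that all earlier updates have succeeded and the current rule is not good. By Step 1, the next update succeeds with conditional probability at least $K^{-2}\exp(-C\gamma^{-8})$. The sum of the pairwise losses starts at $K-1$ and is nonnegative, so $T$ consecutive successes are impossible. The list therefore contains a good rule with probability at least $e^{-L}$, where
$$L=T(2\log K+C\gamma^{-8})\le(K/\varepsilon)^C .$$

*Step 3: amplification and selection.* Generate the randomization in Step 2 from standard normal variables. Its entire input is then one Gaussian vector, containing at most $CT$ samples per class. Run Step 2 on each vector supplied by Lemma 3. Repeat this independently $\lceil C\log(2/\delta)\rceil$ times. With probability at least $1-\delta/2$, one of the recorded rules is good.

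Let $M$ be the number of recorded rules. By Hoeffding's inequality, $C\varepsilon^{-2}\log(2M/\delta)$ new samples per class estimate all their errors within $\varepsilon/4$, with probability at least $1-\delta/2$. Return the rule with the smallest estimated error. The total number of samples per class is at most $(K/\varepsilon)^C\log(1/\delta)$.

If the covariance matrices are equal, affine tilts keep them equal. All updates can then use the affine version of Theorem 2. ∎

## IV. Tuning by mean squared error

Theorem 1 does not say that the MSE optimal estimates give a good rule. We now determine a range in which they do.

Let $\theta$ have any prior with finite second moments and $\Sigma_k\succeq I$. For estimates $\tilde\mu_k$ and $\tilde\Sigma_k\succ0$ based on $l$ samples per class, put
$$\mathrm{MSE}_l=\sum_k\pi_k\,\mathbb E\big[|\tilde\mu_k-\mu_k|^2+\|\tilde\Sigma_k-\Sigma_k\|^2\big],$$
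where the expectation includes the prior. Let $M_l$ be the minimum of this quantity, attained by the posterior means. Let $g_l$ be the Bayes risk of (1), with these estimates and $\hat\pi_k=\pi_k$, minus the smallest Bayes risk of any procedure with $l$ samples per class.

**Theorem 3.** *For every $K$, $p$ and $l$,*
$$g_l\le C(M_l-M_{l+23})^{1/2}+C(\mathrm{MSE}_l-M_l)^{1/2}. \tag{4}$$
*In particular, the posterior means satisfy*
$$\frac1n\sum_{l=n}^{2n-1}g_l\le C\sqrt{M_n/n}.$$
*If also $\Sigma_k\preceq\lambda I$ and $n\ge2$, the last bound is at most $C\lambda p/n$.*

*Proof.* Let $h^*$ be the Bayes rule and $\tilde h$ the plug-in rule. Put $u_k=1\{h^*=k\}-1\{\tilde h=k\}$, so that $g_l=\sum_k\pi_k\mathbb EP_ku_k$. Since $\tilde h$ is optimal for the laws $\tilde P_k=\mathcal N(\tilde\mu_k,\tilde\Sigma_k)$, we have $\sum_k\pi_k\tilde P_ku_k\le0$.

Let $Q_k=\mathcal N(\hat\mu_{k,l},\hat\Sigma_{k,l})$ be formed from the posterior means. Since $\hat\Sigma_{k,l}\succeq I$, Pinsker's inequality gives
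$$|Q_ku_k-\tilde P_ku_k|\le C\big(|\tilde\mu_k-\hat\mu_{k,l}|+\|\tilde\Sigma_k-\hat\Sigma_{k,l}\|\big).$$
(The inequality is trivial if the last norm exceeds $1/2$.) By orthogonality, these terms contribute at most the second term of (4).

Next apply Lemma 4 of Appendix A to $P_k$, $Q_k$ and $u_k$, conditionally on $\theta$ and the first $l$ samples. Use the next 23 samples from class $k$, and simulate those from $Q_k$. Writing $v_t=(w_t,H_t)$, we obtain
$$\mathbb E(Q_ku_k-P_ku_k)=\int_0^{\pi/2}\sin2t\ \mathbb E\Big[w_t^\top(\hat\mu_{k,l}-\mu_k)+\tfrac12\operatorname{tr}H_t(\hat\Sigma_{k,l}-\Sigma_k)\Big]dt .$$
The pair $v_t$ depends only on the first $l+23$ samples per class and on independent randomization. We may therefore replace $(\mu_k,\Sigma_k)$ by $(\hat\mu_{k,l+23},\hat\Sigma_{k,l+23})$ inside the expectation. The interpolating covariance matrices dominate $I$, so Lemma 1 gives $\mathbb E\|v_t\|_I^2\le C$. The Cauchy–Schwarz inequality and the orthogonality of martingale increments give the first term of (4).

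The averaged bound follows from $\sum_{l\ge n}(M_l-M_{l+23})\le23M_n$. Finally, the sample means and SCMs show that $M_n\le\lambda p/n+\lambda^2p(p+1)/(n-1)$. ∎

Thus the excess classification error is controlled by the *excess* MSE, which is the quantity that MSE tuning seeks to reduce. The MSE itself, which can be of order $p^2/n$, may diverge.

Posterior means can be suboptimal when $p$ is proportional to the sample size. Take two centered classes with $\Sigma_2=(1+p^{-1/2})\Sigma_1$. Let $\Sigma_1^{-1}$ be Wishart with $2p$ degrees of freedom and mean $I$. The spectra then lie in a fixed compact subset of $(0,\infty)$ with probability tending to one.

Let $l/p\to\tau\in(0,\infty)$ and $\nu=2p+2l$. Under the first predictive law, $x^\top\hat\Sigma_1^{-1}x$ is distributed as $(\nu-p-1)\chi_p^2/\chi^2_{\nu-p+1}$, with independent chi-squared variables. Hence $Z=(x^\top\hat\Sigma_1^{-1}x-p)/\sqrt{2p}$ has limits $\mathcal N(0,\sigma^2)$ and $\mathcal N(2^{-1/2},\sigma^2)$ in the two classes, where $\sigma^2=1+1/(1+2\tau)$. In the limit, the plug-in rule compares $Z/\sqrt2-1/4$ with $\log(\pi_1/\pi_2)$, whereas the best threshold is $\sigma^2\log(\pi_1/\pi_2)$. For $\pi_1\ne\pi_2$ the gap does not vanish. Theorem 1 still applies.

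## V. Practical considerations

Theorem 1 concerns sample size, and we make no claim about running time. The procedure uses exact derivatives of averages of $\phi$ and compares exponentially many candidates. Its exponent $C$ is large and has not been optimized.

For $K\ge3$, Theorem 1 gives pairwise discriminants that need not be differences of $K$ scores. We have not proved that it holds with the narrower form (1). Theorem 3 does concern (1) for every $K$.

The proofs use the fact that normalized linear combinations of Gaussian samples are again Gaussian samples. They do not cover the elliptical classes considered in [2].

## VI. Conclusions

For Gaussian classes, any advantage of a non-quadratic classifier can be recovered, up to $\varepsilon$, by a quadratic rule with polynomially many extra samples in $K/\varepsilon$. This holds in every dimension and at every parameter value. For two classes, the search for a nearly optimal classifier may therefore be confined to the choice of the estimates in (1). When the spectra are bounded and $p=o(n)$, minimizing the MSE makes this choice nearly optimally, for every prior and at most sample sizes.

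## Appendix A. Gaussian identities

### A. Standard facts

For (F1)–(F3), see [18, Ch. 1] and [19, Chs. 9–11].

**(F1)** Let $g=\sum_qg_q$ be a Hermite expansion, and let $z,z'$ be jointly standard Gaussian with cross-covariance $\rho I$. Then $\mathbb Eg_q(z)g_q(z')=\rho^q\|g_q\|_2^2$. Also, $\mathbb E\|D^jg\|^2=\sum_qq(q-1)\cdots(q-j+1)\|g_q\|_2^2$, and the weak derivatives exist when these sums are finite.

**(F2)** Let $\zeta$ be standard Gaussian and let $U(\zeta)$ be a vector field with $U,DU\in L^2$. Then $D^*U=\zeta^\top U-\operatorname{div}U$ has mean zero, and $\mathbb E(D^*U)^2\le\mathbb E|U|^2+\mathbb E\|DU\|^2$.

**(F3)** With $z,z'$ as in (F1), $\Pr(z\in A,z'\in A)\le\Pr(z\in A)^{2/(1+|\rho|)}$. A quadratic $Y$ of a Gaussian vector satisfies $\mathbb EY^4\le81(\mathbb EY^2)^2$.

**(F4)** Let $\xi$ be Gaussian, with any mean, and let $n_1,n_2$ be Euclidean seminorms. If $\mathbb En_1(\xi)^2>48\lambda\,\mathbb En_2(\xi)^2$, then $n_1(\xi)^2>\lambda n_2(\xi)^2$ with probability at least $1/24$.

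To see this, note that $\mathbb En_1^4\le3(\mathbb En_1^2)^2$. The Paley–Zygmund inequality gives $n_1^2\ge\frac12\mathbb En_1^2$ with probability at least $1/12$. Markov's inequality gives $n_2^2\le24\,\mathbb En_2^2$ with probability at least $23/24$.

**(F5)** A centered quadratic $Y$ of a Gaussian vector with standard deviation $\sigma\le1/4$ satisfies $\log\mathbb Ee^Y\le\sigma^2$.

Indeed, write $Y=\sum_i[a_i(z_i^2-1)+b_iz_i]$ with independent standard normal $z_i$. Then $\sigma^2=\sum_i(2a_i^2+b_i^2)$, and
$$\log\mathbb Ee^Y=\sum_i\Big[-a_i-\tfrac12\log(1-2a_i)+\frac{b_i^2}{2(1-2a_i)}\Big]\le\frac{\sigma^2}{2(1-2\max_i|a_i|)}\le\sigma^2 .$$

### B. Interpolation

For $P=\mathcal N(\mu_P,\Sigma_P)$ and $Q=\mathcal N(\mu_Q,\Sigma_Q)$, put
$$d=\mu_Q-\mu_P,\qquad\Delta=\Sigma_Q-\Sigma_P,\qquad\Gamma=\Sigma_P+\Sigma_Q+dd^\top,$$
$$\Lambda(w,H)=w^\top d+\tfrac12\operatorname{tr}(H\Delta).$$

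From 23 samples of $P$, form independent vectors $X_0\sim\mathcal N(\sqrt7\mu_P,\Sigma_P)$ and $X_1,\dots,X_7,X_*\sim\mathcal N(0,\Sigma_P)$. This takes one normalized sum of seven samples and eight normalized differences. Form $Y_0,\dots,Y_7,Y_*$ from $Q$ in the same way. For $t\in[0,\pi/2]$, let $W_t$ have columns
$$w_0=\cos^2t\,X_0+\sin^2t\,Y_0+\sin t\cos t\,(X_*+Y_*),$$
$$w_i=\cos t\,X_i+\sin t\,Y_i\qquad(1\le i\le7).$$
Then $W_t$ has the law in Lemma 1, with
$$\mu_t=\mu_P+d\sin^2t,\qquad\Sigma_t=\Sigma_P+\Delta\sin^2t .$$

Vectorize $W_t$, and write $W_t=\mathbb EW_t+B_t\zeta$, where $\zeta$ consists of the standardized $X$'s and $Y$'s. Direct calculation gives
$$B_tB_t^\top=I\otimes\Sigma_t,\qquad \dot B_t\dot B_t^\top\preceq I\otimes(\Sigma_P+\Sigma_Q). \tag{5}$$
With $G$ as in (2), define
$$v_t=\Big(\sqrt7\,G_0(W_t),\ \sum_iG_{ii}(W_t)\Big),\qquad U_t=\dot B_t^\top\nabla G(W_t).$$
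The pair $v_t$ is observable. The field $U_t$ is used only in the analysis, and $D$ below denotes differentiation in $\zeta$.

**Lemma 4.** *For $0\le t_1\le\pi/2$, almost surely,*
$$G(W_{t_1})-G(W_0)=\int_0^{t_1}\big[\sin2t\,\Lambda(v_t)+D^*U_t\big]\,dt .$$
*In particular, $Qu-Pu=\int_0^{\pi/2}\sin2t\ \mathbb E\Lambda(v_t)\,dt$.*

*Proof.* For smooth $u$ with bounded derivatives,
$$\frac{d}{dt}G(W_t)=\sin2t\,\sqrt7\,G_0^\top d+\zeta^\top U_t .$$
By (5), $\operatorname{div}U_t=\operatorname{tr}(\dot B_t^\top\nabla^2G\,B_t)=\frac12\sin2t\sum_i\operatorname{tr}(G_{ii}\Delta)$. This proves the identity for such $u$.

For general $u$, take mollifications that converge almost everywhere. For fixed $P,Q$, the matrices $\Sigma_t$ are uniformly comparable. Lemma 1 and (F2) then give $L^2$ convergence of every term, with bounds uniform in $t$. Dominated convergence proves the identity, and (F2) gives its expectation. ∎

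## Appendix B. Proof of Theorem 2

The derivatives of $G$ are controlled in the geometry of $\Sigma_t$, but they may be large in that of $\Gamma$. We first show that a large discrepancy of this kind itself yields a separating quadratic.

### A. Probing a pair

**Lemma 5.** *There is a procedure that takes a pair $v=(w,H)$ and at most $C$ new samples, and returns a quadratic. If $0<\kappa\le1$ and*
$$|\Lambda(v)|>\kappa\|v\|_\Gamma\qquad\text{or}\qquad\|v\|_\Gamma>192\|v\|_{\Sigma_P}, \tag{6}$$
*then the output is $c\kappa$-separating with probability at least $c$.*

*Proof.* The procedure chooses uniformly among the boundedly many constructions below. It suffices to show that one of them works with probability at least $c$. The first condition in (6) implies case (a) or (b), and the second implies case (c) or (d).

(a) Suppose $|w^\top d|>\frac\kappa2|w|_\Gamma$. The function $r(z)=w^\top z$ has $S(r)=|w|_\Gamma$, so it is $\kappa/2$-separating.

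(b) Suppose $|\operatorname{tr}H\Delta|>\kappa\|H\|_\Gamma$. Draw $x\sim P$ and $y\sim Q$, and put $r(z)=(z-x)^\top H(z-y)$. Then
$$Qr-Pr=\operatorname{tr}H\Delta-d^\top H(x-\mu_P+y-\mu_Q).$$
The last term is symmetric about zero, so $|Qr-Pr|\ge|\operatorname{tr}H\Delta|$ with probability at least $1/2$. Also,
$$\operatorname{Var}_Pr=2\|H\|_{\Sigma_P}^2+|H(2\mu_P-x-y)|_{\Sigma_P}^2,$$
and $2\mu_P-x-y$ has second moment matrix $\Gamma$. The same holds for $Q$. Thus $\mathbb E(\operatorname{Var}_Pr+\operatorname{Var}_Qr)\le6\|H\|_\Gamma^2$. By Markov's inequality, $r$ is $c\kappa$-separating with probability at least $1/4$.

(c) Suppose $|w|_\Gamma>2|w|_{\Sigma_P}$. Then
$$w^\top\Delta w+(w^\top d)^2=|w|_\Gamma^2-2|w|_{\Sigma_P}^2>\tfrac12|w|_\Gamma^2 .$$
So either (a) applies to $w$ with parameter $1$, or (b) applies to $ww^\top$ with parameter $1/4$.

(d) Suppose $\|H\|_\Gamma>192\|H\|_{\Sigma_P}$. From new samples form $z=x-y$ and $z'=(x-x')/\sqrt2$, whose second moment matrices are $\Gamma$ and $\Sigma_P$. Then
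$$\mathbb E|Hz|_\Gamma^2=\|H\|_\Gamma^2,\qquad\mathbb E|Hz|_{\Sigma_P}^2=\mathbb E|Hz'|_\Gamma^2,\qquad\mathbb E|Hz'|_{\Sigma_P}^2=\|H\|_{\Sigma_P}^2 .$$
One of the two successive ratios exceeds $192$. By (F4), the corresponding vector $Hz$ or $Hz'$ satisfies the hypothesis of (c) with probability at least $1/24$. Apply (c) with new samples. ∎

If $\Delta=0$, case (b) never occurs, and only affine outputs are needed.

### B. The procedure

Exchange $P$ and $Q$ with probability $1/2$. Since the middle law of the interpolation is unchanged, for one of the two labelings we have
$$|\mathbb EG(W_{\pi/4})-\mathbb EG(W_0)|\ge\gamma/2. \tag{7}$$
We analyze that labeling. Put
$$\bar v=\int_0^{\pi/4}\sin2t\ v_t\,dt,\qquad \mathcal E_t(A)=\sum_i|G_i(W_t)|_A^2+\sum_{i,i'}\|G_{ii'}(W_t)\|_A^2 .$$
For $t\le\pi/4$ we have $\Sigma_P\preceq2\Sigma_t$. Lemma 1 therefore gives
$$\mathbb E\,\mathcal E_t(\Sigma_P)\le C,\qquad\mathbb E\|\bar v\|_{\Sigma_P}\le C. \tag{8}$$

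Given the data, draw a centered Gaussian pair $v^*=(w^*,H^*)$ with independent components whose covariance operators are
$$\int_0^{\pi/4}\sum_iG_i\otimes G_i\,dt\qquad\text{and}\qquad\int_0^{\pi/4}\sum_{i,i'}G_{ii'}\otimes G_{ii'}\,dt .$$
These are almost surely finite by (8). For every $A$, the conditional expectation of $\|v^*\|_A^2$ is $\int_0^{\pi/4}\mathcal E_t(A)\,dt$. The procedure applies Lemma 5 to $\bar v$ or to $v^*$, each with probability $1/2$.

Let $\Omega$ be the event that $\bar v$ satisfies neither condition in (6) and that
$$\int_0^{\pi/4}\mathcal E_t(\Gamma)\,dt\le48\cdot192^2\int_0^{\pi/4}\mathcal E_t(\Sigma_P)\,dt. \tag{9}$$
On $\Omega^c$, Lemma 5 and (F4) show that the output is $c\kappa$-separating with conditional probability at least $c$. It remains to prove that $\Pr(\Omega^c)\ge c\gamma^3$ when $\kappa$ is a small constant times $\gamma$.

### C. Control of the divergence term

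For $0<t\le\pi/4$ we have $\Sigma_P+\Sigma_Q\preceq Ct^{-2}\Sigma_t$ and $\Sigma_t\preceq\Gamma$. By (5) and Lemma 1,
$$\mathbb E\big(|U_t|^2+\|DU_t\|^2+\|D^2U_t\|^2\big)\le Ct^{-2}, \tag{10}$$
$$|U_t|^2+\|DU_t\|^2\le\mathcal E_t(\Gamma). \tag{11}$$
The resulting bound $\|D^*U_t\|_2\le C/t$ is not integrable at zero. We improve it by localization. Suppressing the index $t$ on $U$, put
$$F_t=\big(1+t|U|^2+t^{3/2}\|DU\|^2\big)^{1/2}.$$
Then $|U|/F_t\le t^{-1/2}$, $\|DU\|/F_t\le t^{-3/4}$, and $|DF_t|\le t^{1/2}\|DU\|+t^{3/4}\|D^2U\|$. Hence
$$\frac{|U|\,|DF_t|}{F_t^2}\le t^{-3/4}+t^{1/4}\|D^2U\| .$$
By (10), the right side has $L^2$ norm at most $Ct^{-3/4}$. The same bound therefore holds for $U/F_t$ and for its derivative. Since
$$\frac{D^*U}{F_t}=D^*\Big(\frac U{F_t}\Big)-\frac{U^\top DF_t}{F_t^2},$$
(F2) gives $\mathbb E(D^*U_t/F_t)^2\le Ct^{-3/2}$.

By (11), $F_t^2\le1+t\,\mathcal E_t(\Gamma)$. For $0<\eta<1/2$, the Cauchy–Schwarz inequality, (9) and (8) now give
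$$
\begin{aligned}
\mathbb E\,1_\Omega\int_0^\eta|D^*U_t|\,dt
&\le\Big(C\int_0^\eta t^{3/4}t^{-3/2}dt\Big)^{1/2}\Big(\mathbb E\,1_\Omega\int_0^\eta t^{-3/4}F_t^2\,dt\Big)^{1/2}\\
&\le C\eta^{1/8}.
\end{aligned} \tag{12}
$$
The integral of $D^*U_t$ over $[\eta,\pi/4]$ has mean zero and $L^2$ norm at most $C\log(1/\eta)$. Consequently,
$$\Big|\mathbb E\,1_\Omega\int_\eta^{\pi/4}D^*U_t\,dt\Big|\le C\log(1/\eta)\Pr(\Omega^c)^{1/2}. \tag{13}$$

On $\Omega$ we also have $|\Lambda(\bar v)|\le192\kappa\|\bar v\|_{\Sigma_P}$. Apply Lemma 4 on $\Omega$, and use $|G|\le1$ on $\Omega^c$. Combining (7), (8), (12) and (13) yields
$$\gamma/2\le2\Pr(\Omega^c)+C\kappa+C\eta^{1/8}+C\log(1/\eta)\Pr(\Omega^c)^{1/2}.$$
Take $\kappa=c\gamma$ and $\eta=(c\gamma)^8$ with $c$ small. Then $\Pr(\Omega^c)\ge c\gamma^2/\log^2(2/\gamma)\ge c\gamma^3$. ∎

## Appendix C. Proof of Lemma 2

The update first constructs a quadratic $g$ and then returns $f^+=(1-\beta)g$. It suffices to achieve
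$$\Phi(g)\le\Phi(f)-2\beta. \tag{14}$$
Indeed, $\psi(t)=\Phi(tg)$ is then convex on $[0,1]$ with values in $[0,1]$. Thus $\Phi(f^+)\le\Phi(g)+\beta$, and
$$\Psi(f^+)=(1-\beta)\psi'(1-\beta)\le\frac{1-\beta}{\beta}\big[\psi(1)-\psi(1-\beta)\big]\le\frac1\beta .$$

Put $m_j=\pi_jP_je^f$ and $m_k=\pi_kP_ke^{-f}$. The update chooses with equal probability between the two constructions below.

### A. Unequal masses

Take $g=f\pm\gamma/4$ with a random sign. Suppose $|m_j-m_k|\ge\gamma/2$. Since $e^s\le1+s+s^2$ for $|s|\le1$, one of the signs gives $\Phi(g)\le\Phi(f)-\gamma^2/16$. This implies (14).

### B. Comparable masses

Suppose $|m_j-m_k|<\gamma/2$. By (3), $m_j+m_k\ge\gamma$, so both masses exceed $\gamma/4$. The laws $P\propto e^fP_j$ and $Q\propto e^{-f}P_k$ are nondegenerate Gaussian laws, and (3) gives $Pu-Qu\ge\gamma/2$. Admissibility and $te^t\ge-1/e$ give
$$\mathrm{KL}(P\|P_j)=\frac{\pi_jP_j(fe^f)}{m_j}+\log\frac{\pi_j}{m_j}\le C\gamma^{-5}. \tag{15}$$
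The same bound holds for $\mathrm{KL}(Q\|P_k)$.

Suppose for the moment that the samples came from $P$ and $Q$. Obtain $r$ from Theorem 2, draw new samples $x\sim P$ and $y\sim Q$, and put $\hat S=|r(x)-r(y)|$. Write $S=S(r)$, computed under $P,Q$. Let $A$ be the event that $r$ is $\kappa$-separating for $P,Q$, with $\kappa=c\gamma$, and that
$$S/2\le\hat S\le20S,\qquad|r(x)-Pr|\le20S .$$
Given $r$, (F3) and the Paley–Zygmund and Chebyshev inequalities show that these inequalities hold with probability at least $1/144-2/400$. Hence $A$ has probability at least $c\gamma^3$.

The update performs the same operations on the actual samples, which come from $P_j$ and $P_k$. For any two laws $\mathsf P',\mathsf P$, the data processing inequality gives
$$\mathsf P'(A)\log\frac1{\mathsf P(A)}\le\mathrm{KL}(\mathsf P'\|\mathsf P)+\log2 .$$
Only $C$ samples are involved. By (15), $A$ therefore has actual probability at least $\exp(-C\gamma^{-8})$.

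Finally, draw $\lambda_0,\lambda_1$ independently and uniformly from $[-1,1]$, and put
$$g=f+\lambda_1\frac{r-r(x)}{\hat S}+\lambda_0,$$
with $g=f$ if $\hat S=0$. On $A$, this can be written as $g=f+s(r-Pr)/S+s'$, where
$$s=\lambda_1S/\hat S,\qquad s'=\lambda_0+s(Pr-r(x))/S .$$
Let $s_0=\gamma\kappa/128$. With conditional probability at least $cs_0^3$, the number $s$ has the sign of $Qr-Pr$, and $s_0/2\le|s|\le s_0$ and $|s'|\le s_0^2$. In that case (F5) gives
$$
\begin{aligned}
\Phi(g)&=m_jPe^{g-f}+m_kQe^{-(g-f)}
\le e^{2s_0^2}\big(m_j+m_ke^{-\kappa s_0/2}\big)\\
&\le\Phi(f)+4s_0^2-\frac{\gamma\kappa s_0}{16}
=\Phi(f)-\frac{\gamma\kappa s_0}{32}.
\end{aligned}
$$
The decrease is an absolute constant times $\gamma^4$, and this constant does not depend on $c_0$. Thus (14) holds when $c_0$ is small enough. The overall probability of success is at least $\exp(-C\gamma^{-8})$. ∎
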